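\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2cm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theo]{Problem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cx}{\C\langle x\rangle}

\title{Cancellation of Odd Cumulants in Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L54. Secondary: 62E10.}
\keywords{Free cumulants, sample variance, free commutator, quadratic forms, linearization}

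\begin{document}

\begin{abstract}
The laws of the free commutator and of the free sample variance do not depend on the odd cumulants of the underlying variables. Ejsmont and Lehner asked which noncommutative polynomials share this property. We give a necessary and sufficient condition, valid in every degree and decidable by a finite computation. It rests on the fact that the derivatives of the law of a polynomial with respect to all free cumulants are generated by a single finite determinant. For quadratic forms in identically distributed variables we turn the condition into an explicit description of the coefficient matrices. Finally we show that the only homogeneous polynomials for which the cancellation persists without freeness are the multiples of powers of sums of commutators.
\end{abstract}
\maketitle

\section{Introduction}
A basic question in the theory of characterizations \cite{KLR} is how much the law of a statistic remembers about the law of the sample. In free probability a natural statistic can forget all odd cumulants at once. The present paper is concerned with the following question of Ejsmont and Lehner \cite[Problem~5.1]{EL1}.

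\begin{problem}\label{prob}
Let $X_1,\dots,X_n$ be free copies of a random variable $X$. For which selfadjoint polynomials $P$ is the law of $P(X_1,\dots,X_n)$ determined by the even free cumulants of $X$?
\end{problem}

The first nonlinear example was the commutator $i(X_1X_2-X_2X_1)$, found by Nica and Speicher \cite{NS98}. Ejsmont and Lehner \cite{EL1} discovered that the sample variance $\sum(X_i-\overline X)^2$ is another. They deduced that it has a free $\chi^2$-distribution exactly when $X$ is \emph{odd}, that is, when the even cumulants of order greater than two vanish.

Later they studied quadratic forms in variables which need not have the same law \cite{EL2}. There the odd cumulants cancel only for sums of commutators, and for these they cancel even without freeness. The sample variance is not covered by that result, and the classification of quadratic forms in the identically distributed case is recorded as open by Ejsmont and H\k{e}\'cka \cite{EH}, who treat a Boolean analogue. A combinatorial formula for the cumulants of general quadratic forms is due to Perales \cite{Pe}. Recently Zhao \cite{Zh} gave examples of cancellation in every degree $d\geq3$ which do not preserve free infinite divisibility, thereby refuting \cite[Conjecture~5.2]{EL1}.

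We prove three theorems. The first answers Problem~\ref{prob} for arbitrary polynomials: cancellation takes place if and only if a certain finite set of eigenvalues is symmetric about the origin, and this can be decided by a finite computation. The commutator and the sample variance turn out to have a common explanation, namely that a $2\times2$ matrix of trace zero has symmetric spectrum. The second theorem describes all quadratic forms with cancellation. The third extends the classification of \cite{EL2} for arbitrary joint laws from degree two to all degrees. For free variables and degree at least three our answer is a criterion and not a list of normal forms. We make no claim about the classical $\chi^2$-conjecture which motivated \cite{EL1}.

Section~2 contains the definitions and the statements. The general criterion is proved in Section~3, quadratic forms are treated in Section~4, and arbitrary joint laws in Section~5.

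\section{Free probability and statement of the main results}

\subsection{Notation and terminology}
Random variables are bounded selfadjoint elements of a tracial noncommutative probability space. For free cumulants and the lattice $NC(r)$ of noncrossing partitions we refer to \cite{NS06}. We write $\Cx=\C\langle x_1,\dots,x_n\rangle$, with $x_i^*=x_i$. Throughout, $P\in\Cx$ is selfadjoint, nonzero and without constant term. The last assumption is no restriction in Problem~\ref{prob}.

An \emph{array} is a family $k=(k_{i,m})_{1\le i\le n,\,m\geq1}$ in a commutative $\C$-algebra. It defines a linear functional on $\Cx$ by $\tau_k(1)=1$ and
\begin{equation}\label{eq:mc}
\tau_k(x_{i_1}\cdots x_{i_r})=\sum_{\pi}\prod_{V\in\pi}k_{i(V),|V|}.
\end{equation}
The sum runs over those $\pi\in NC(r)$ for which the indices have a constant value $i(V)$ on every block $V$. If $k_{i,m}$ is the $m$-th free cumulant of $X_i$ and the $X_i$ are free, then $\tau_k$ is their joint distribution. Adding $c_i$ to $k_{i,1}$ has the same effect as the substitution $x_i\mapsto x_i+c_i$.

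We use two arrays of indeterminates: the general array $(K_{i,m})$, and the array $K$ with entries $K_m$ independent of $i$. The moments of $P$ in free copies of one variable are given by the polynomials
$$M_l=\tau_K(P^l)\in\C[K_1,K_2,\dots].$$

\subsection{Weak and strong cancellation}
\begin{defi}
We say that $P$ has \emph{weak cancellation} if it has the property described in Problem~\ref{prob}.

For an arbitrary tracial family, the moment-cumulant formula expresses the moments of $P$ as universal polynomials in the joint cumulants, regarded as indeterminates indexed by words up to rotation. Following \cite{EL2} we say that $P$ has \emph{strong cancellation} if no joint cumulant of odd order occurs in these polynomials.
\end{defi}

\begin{lemm}\label{lem:formal}
$P$ has weak cancellation if and only if no $M_l$ involves a variable $K_m$ with $m$ odd.
\end{lemm}
\begin{proof}
Sufficiency is clear. For every $r\geq2$, all points of $\R^r$ close to $(0,1,0,\dots,0)$, continued by zeros, are cumulant sequences of compactly supported probability measures (\cite{BV}, see also \cite[Corollary~2.4]{CG}). So weak cancellation makes the derivatives of $M_l$ in the odd variables vanish on a real open set, and hence identically.
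\end{proof}

\begin{lemm}\label{lem:transl}
Let $S=(S_1,\dots,S_n)$ be a free standard semicircular family and $e\in\R^n$. If $\tau(P(S+ce)^2)$ does not depend on $c\in\R$, then $P(x+ce)=P(x)$ for all $c$.
\end{lemm}
\begin{proof}
Write $P(x+ce)=\sum_{j\le h}c^jP_j$ with $P_h\neq0$. The coefficient of $c^{2h}$ in the second moment is $\tau(P_h(S)^2)$. It is positive, because in the full Fock space the top degree part of $P_h$ is the top component of $P_h(S)$ applied to the vacuum. Hence $h=0$.
\end{proof}

\subsection{Linear representations}
The free difference quotient is defined on words by $\partial_iw=\sum_{w=w'x_iw''}w'\otimes w''$. We denote by $\rho_i$ the rank of the tensor $\partial_iP$ and put
$$\rho=\rho_1+\dots+\rho_n .$$
Thus $\rho_i$ is at most the number of occurrences of $x_i$ in $P$, and $\rho_i\le2$ if $P$ has degree two.

A \emph{representation} of $P$ consists of matrices $B_1,\dots,B_n\in M_N(\C)$, a row $u$ and a column $v$, such that every product of more than $\deg P$ of the $B_i$ vanishes and
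$$P=uL^{-1}v,\qquad L=1-\sum_i B_ix_i .$$
We put $E=vu$. Since $P$ has no constant term, $E^2=0$.

There is always a representation with
\begin{equation}\label{eq:minimal}
\rank B_i=\rho_i,\qquad N\le\rho+1 .
\end{equation}
This is Sch\"utzenberger's construction \cite{BR}, which we recall. Let $\sigma_i$ delete an initial letter $x_i$ and annihilate all other words, and let $\mathcal V$ be the smallest space containing $P$ and invariant under all $\sigma_i$. The coefficient of $x_{i_1}\cdots x_{i_r}$ in $P$ is the constant term of $\sigma_{i_r}\cdots\sigma_{i_1}P$, so we can take for $B_i$ the transpose of $\sigma_i|_{\mathcal V}$. The space $\sigma_i\mathcal V$ is spanned by the right legs of $\partial_iP$, and $\mathcal V=\C P+\sum\sigma_i\mathcal V$. This gives \eqref{eq:minimal}.

\subsection{The main results}
We collect the dependence of all moments on all cumulants in the formal series
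$$\Delta(s,t)=\exp\Big(-\sum_{l,m\geq1}\frac{s^l\,t^m}{l}\,\frac{\partial M_l}{\partial K_m}\Big).$$

\begin{theo}\label{th:main}
The series $\Delta$ is a polynomial in $t$ of degree at most $\rho$. For any representation of $P$ it equals $\prod_{i}\det(1-tB_iG)$, where $G=\tau_K((L-sE)^{-1})$ is computed entrywise as a power series in $s$. Moreover the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $P$ has weak cancellation.
\item $\Delta$ is even in $t$. In other words, the eigenvalues of $B_1G,\dots,B_nG$, taken together with their multiplicities, are symmetric about zero.
\item No $M_l$ involves a variable $K_m$ with $m$ odd and $m\le\rho$.
\item The finitely many polynomials $M_l(K_1,\dots,K_\rho,0,0,\dots)$ with $l\le\rho(\rho+1)^{(\rho+1)^2}$ involve no variable of odd index.
\end{enumerate}
\end{theo}

\begin{Rem}
The bound in (iii) is sharp. Let $n$ be odd and $P=\sum_{j=1}^n a_jx_j$ with $a_j=\cos(2\pi j/n)$, so that $\rho=n$. The $m$-th cumulant of $P$ is $K_m\sum a_j^m$, which vanishes for all odd $m<n$ but not for $m=n$. We have not tried to optimize the bound in (iv).
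\end{Rem}

For quadratic forms the criterion can be expressed in terms of the coefficient matrix.

\begin{defi}
Let $A\in M_n(\C)$. A partition $\pi$ of $\{1,\dots,n\}$, possibly crossing, is \emph{stable} for $A$ if the following holds. Whenever the entries of a diagonal matrix $D$ are constant on the blocks of $\pi$, so are the diagonal entries of $(AD)^rA$ for all $r\geq0$.
\end{defi}
By the Cayley--Hamilton theorem it is enough to check $r<n$.

\begin{theo}\label{th:quad}
Let $A=[a_{ij}]\neq0$ be selfadjoint. The quadratic form $T=\sum a_{ij}x_ix_j$ has weak cancellation if and only if $A$ has a stable partition $\pi$ such that
\begin{equation}\label{eq:rows}
\sum_{j\in C}\operatorname{Re}a_{ij}=0\qquad\text{for all $i$ and all blocks $C\in\pi$.}
\end{equation}
There is a coarsest stable partition, and it suffices to test that one.
\end{theo}

The partition into singletons is always stable and gives the sums of commutators. The sample variance corresponds to the partition with one block.

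\begin{cor}
For a connected graph on $n\geq2$ vertices, the sum of $(x_i-x_j)^2$ over all edges has weak cancellation if and only if the graph is walk-regular, that is, all powers of its adjacency matrix have constant diagonal.
\end{cor}
\begin{proof}
The matrix $A$ is the Laplacian, whose kernel consists of the constant vectors. So \eqref{eq:rows} holds exactly for the partition with one block. This partition is stable if and only if all powers of $A$ have constant diagonal, which is equivalent to walk-regularity.
\end{proof}

In particular, vanishing row sums and a constant diagonal, the conditions which appear in the Boolean case \cite[Theorem~4.7]{EH}, do not suffice here. A counterexample is the cubic graph obtained from $K_{3,3}$ by replacing one vertex with a triangle.

\begin{cor}
Let $A\neq0$ be positive semidefinite and satisfy the condition of Theorem~\ref{th:quad}. Two laws of $X$ give the same law of $T$ if and only if they have the same even cumulants. If $A$ is a projection of rank $r$, then $T$ has the free $\chi^2$-distribution with $r$ degrees of freedom if and only if $X$ is odd with variance one.
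\end{cor}
\begin{proof}
The moment $M_l$ is $K_{2l}\sum_ia_{ii}^l$ plus a polynomial in $K_2,\dots,K_{2l-2}$, and $\sum_i a_{ii}^l>0$. This proves the first claim. For standard semicircular $X$ the $l$-th cumulant of $T$ is $\Tr A^l$ \cite[Proposition~4.5]{EL1}. For a projection this equals $r$, the $l$-th cumulant of the free $\chi^2$-distribution.
\end{proof}

This extends the main theorem of \cite{EL1} to the residual sum of squares in every linear model with an intercept and constant leverages.

\begin{theo}\label{th:strong}
A homogeneous polynomial $P$ has strong cancellation if and only if
$$P=c\,\Big(\sum_{j<l}b_{jl}\,i(x_jx_l-x_lx_j)\Big)^k$$
for some $k\geq1$ and real numbers $c$, $b_{jl}$.
\end{theo}

\section{Proof of the main theorem}
Fix a representation of $P$. For the general array $(K_{i,m})$, with functional $\tau$, put
$$Y=(L-sE)^{-1},\qquad G=\tau(Y),\qquad F=\sum_{l\geq1}\frac{s^l}{l}\,\tau(P^l),\qquad \Delta_i=\det(1-tB_iG).$$
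These are power series in $s$ with polynomial coefficients, since
\begin{equation}\label{eq:Y}
Y=L^{-1}+s\,L^{-1}v\,(1-sP)^{-1}\,uL^{-1}.
\end{equation}
We may therefore substitute any array $k$ with entries in
$$\cR=\C[K_1,K_2,\dots][[s]],$$
and we write $G(k)$, $\Delta_i(k)$ for the results. It will be essential that the entries may depend on $s$.

Let $\mathcal N$ be the span of the nonempty products of the $B_i$, and let $J=\cR\mathcal N+sM_N(\cR)$. This is a ring without unit, some power of which lies in $sM_N(\cR)$. We have $G(k)\in1+J$ and $B_iG(k)\in J$, so that power series in $B_iG(k)$ converge $s$-adically.

Equation \eqref{eq:dyson} below is the formal version of the familiar equation for the operator-valued $R$-transform of a linear pencil; see \cite{Sp}, and \cite{BMS,HMS} for the linearization method. Our main tool is \eqref{eq:deriv}. For $P=x_1$ it reduces to the derivative of the moment-cumulant map, which was studied by Anshelevich \cite{An}.

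\begin{prop}\label{prop:deriv}
We have
\begin{align}
G&=1+sEG+\sum_{i,m}K_{i,m}(B_iG)^m,\label{eq:dyson}\\
\frac{\partial F}{\partial K_{i,m}}&=\frac1m\Tr\,(B_iG)^m.\label{eq:deriv}
\end{align}
Consequently
\begin{equation}\label{eq:Delta}
\Delta_i=\exp\Big(-\sum_{m\geq1}t^m\frac{\partial F}{\partial K_{i,m}}\Big).
\end{equation}
In particular $\Delta_i$ does not depend on the representation, has degree at most $\rho_i$ in $t$, and is congruent to $1$ modulo $s$.
\end{prop}
\begin{proof}
Define linear maps by their values on words,
$$\Theta_{i,m}(w)=\sum_{w=w_1x_iw_2\cdots x_iw_m}\tau(w_1)\cdots\tau(w_m),\qquad \mathcal D_iw=\sum_{w=w'x_iw''}w''w' ,$$
where empty words are allowed. Sorting the partitions in \eqref{eq:mc} by the block of the first letter gives
\begin{equation}\label{eq:first}
\tau(x_iw)=\sum_mK_{i,m}\Theta_{i,m}(w).
\end{equation}
Differentiation of \eqref{eq:mc} in $K_{i,m}$ singles out a block of $m$ letters $x_i$. The remaining blocks form arbitrary noncrossing partitions of its $m$ cyclic gaps. Marking one element of the block and rotating it to the front, we obtain
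\begin{equation}\label{eq:second}
m\,\frac{\partial\tau(w)}{\partial K_{i,m}}=\Theta_{i,m}(\mathcal D_iw).
\end{equation}

Let $W=(1-sE)^{-1}$. The coefficient of the word $w=x_{i_1}\cdots x_{i_r}$ in $Y$ is $Y_w=WB_{i_1}W\cdots B_{i_r}W$. Hence $Y_{w'x_iw''}=Y_{w'}B_iY_{w''}$, and
\begin{equation}\label{eq:Theta}
\Theta_{i,m}(Y)=G(B_iG)^{m-1}.
\end{equation}
Applying $\tau$ to $Y=1+sEY+\sum B_ix_iY$ and using \eqref{eq:first}, we get \eqref{eq:dyson}.

Next, $\partial_iP=\sum_{\alpha,\beta}(B_i)_{\alpha\beta}\,(uL^{-1})_\alpha\otimes(L^{-1}v)_\beta$. Together with \eqref{eq:Y} this yields
$$\mathcal D_i\sum_{l\geq1}\frac{s^lP^l}{l}=\sum_{\alpha,\beta}(B_i)_{\alpha\beta}\,(L^{-1}v)_\beta\,s(1-sP)^{-1}(uL^{-1})_\alpha=\Tr B_i(Y-L^{-1}).$$
The elements of $\mathcal N$ are nilpotent, so $\Tr B_iL^{-1}=0$. Now \eqref{eq:deriv} follows from \eqref{eq:second} and \eqref{eq:Theta}. Formula \eqref{eq:Delta} is the identity $\det=\exp\Tr\log$, and the bound on the degree follows from \eqref{eq:minimal}.
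\end{proof}

This already explains the two basic examples.

\begin{cor}
\begin{enumerate}[\upshape(i)]
\item Suppose that $\rho_i\le2$ and that $P$ is invariant under $x_i\mapsto x_i+c$. Then for every free family the law of $P$ does not depend on the odd cumulants of $X_i$.
\item Suppose that $\rho_1\le2$, and that $P$ is invariant under a transitive group of permutations of the variables and under their simultaneous translation. Then $P$ has weak cancellation.
\end{enumerate}
\end{cor}
\begin{proof}
In (i), $\Delta_i$ has degree at most two, and its linear coefficient $-\partial F/\partial K_{i,1}$ is zero. So $\Delta_i$ is even and \eqref{eq:Delta} applies. In (ii), all $\Delta_i(K)$ coincide and their linear coefficients add up to zero, so again they are even.
\end{proof}

Part (i) contains the commutator, and more generally $b+a\,i[x_1,c]\,a^*$ for polynomials $a$, $b=b^*$, $c=c^*$ in the other variables. Part (ii) contains the sample variance.

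The next lemma says that $G$ sees the $R$-transforms $R_i^k(\lambda)=\sum_mk_{i,m}\lambda^{m-1}$ only at finitely many points. Choose factorizations $B_i=U_iV_i$ through spaces of dimension $r_i$, and let
$$\chi_i^k(\lambda)=\det(\lambda-V_iG(k)U_i)=\lambda^{r_i}\,\Delta_i(k)\big|_{t=1/\lambda}.$$

\begin{lemm}\label{lem:local}
Let $k,k'$ be arrays in $\cR$. If $\chi_i^k$ divides $R_i^k-R_i^{k'}$ in $\cR[[\lambda]]$ for every $i$, then $G(k)=G(k')$.
\end{lemm}
\begin{proof}
By the Cayley--Hamilton theorem $\lambda\chi_i^k(\lambda)$ vanishes at $B_iG(k)$. Hence $G=G(k)$ satisfies \eqref{eq:dyson} with coefficients $k'$, as does $G'=G(k')$. Their difference $\delta$ satisfies
$$\delta=sE\delta+\sum_{i,m}k'_{i,m}\sum_{a+b=m-1}(B_iG)^aB_i\,\delta\,(B_iG')^b .$$
In every term $\delta$ is multiplied on the left by an element of $J$. By iteration, $\delta$ is divisible by every power of $s$.
\end{proof}

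\begin{proof}[Proof of Theorem~\ref{th:main}]
By the chain rule and \eqref{eq:Delta} we have $\Delta=\prod_i\Delta_i(K)$, which proves the first assertions. By Lemma~\ref{lem:formal}, (i) says that $\log\Delta$ is even in $t$, so (i) and (ii) are equivalent. Clearly they imply (iii) and (iv). If (iii) holds, then $\log\Delta$, and hence $\Delta$, has no odd terms of degree at most $\rho$. Since $\deg\Delta\le\rho$, this is (ii).

Assume (iv). Take a representation satisfying \eqref{eq:minimal} and let $r_i=\rho_i$. Consider first an array $k_{i,m}=c_m$ of complex numbers with $c_m=0$ for $m>\rho$. Then \eqref{eq:dyson} is a system of $N^2$ polynomial equations of degree at most $\rho+1$ in $s$ and the entries of $G$. Let $G_0$ be the constant term of $G(k)$. The derivative of the system with respect to $G$ at $(0,G_0)$ is
$$\delta\mapsto\delta-\sum_{i,m}c_m\sum_{a+b=m-1}(B_iG_0)^aB_i\,\delta\,(B_iG_0)^b .$$
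It is unipotent, because the left factors belong to $\mathcal N$. So near $(0,G_0)$ the system defines a smooth curve with parameter $s$, namely the graph of $G(k)$.

Let $m\le\rho$ be odd and $p_m(G)=\sum_i\Tr(B_iG)^m$. Suppose that $p_m$ does not vanish identically on this curve. After adjoining the equation $p_m=0$, the point $(0,G_0)$ becomes an isolated solution of $N^2+1$ equations in as many unknowns. Its multiplicity is the order of $p_m(G(k))$ at $s=0$. By B\'ezout's inequality \cite[Section~12.3]{Fu}, the multiplicity of an isolated solution is at most the product of the degrees, here at most $\rho(\rho+1)^{N^2}$. But (iv) and \eqref{eq:deriv} say that the order is larger.

Thus $p_m(G(k))=0$ for all odd $m\le\rho$, and as above $\prod_i\Delta_i(k)$ is even. Coefficientwise this is a polynomial identity in $c_1,\dots,c_\rho$. It therefore remains true for $c_1,\dots,c_\rho\in\cR$.

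Finally, $\chi=\prod_i\chi_i^K$ is monic of degree $\rho$ and congruent to $\lambda^\rho$ modulo $s$. Weierstrass division provides $c_1,\dots,c_\rho\in\cR$ with
$$\sum_{m\geq1}K_m\lambda^{m-1}\equiv\sum_{m=1}^\rho c_m\lambda^{m-1}\pmod\chi .$$
For the corresponding array $k$, Lemma~\ref{lem:local} gives $G(K)=G(k)$. Hence $\Delta$ is even.
\end{proof}

\section{Stable partitions and quadratic forms}
For a quadratic form each $\chi_i$ has degree two. Lemma~\ref{lem:local} therefore allows us to replace every variable by a formal semicircular variable whose mean and variance depend on $s$.

\subsection{Even arrays}
Index a basis of $\C^{n+2}$ by $0,1,\dots,n,\infty$, and let $a_i=\sum_{j=1}^na_{ji}e_j$. Then
$$B_i=e_0e_i^{\mathsf T}+a_ie_\infty^{\mathsf T},\qquad u=e_0^{\mathsf T},\qquad v=e_\infty$$
is a representation of $T$. We let $U_i$ have columns $e_0,a_i$ and $V_i$ have rows $e_i^{\mathsf T},e_\infty^{\mathsf T}$. By \eqref{eq:Y} the entry
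$$w(k):=G(k)_{\infty0}=s\,\tau_k\big((1-sT)^{-1}\big)=s+O(s^2)$$
generates the moments of $T$. We call an array \emph{even} if $k_{i,m}=0$ for all odd $m$.

\begin{lemm}\label{lem:even}
For an even array $k$ we have $\chi_i^k=\lambda^2-\beta_i$, where $\beta_i$ is divisible by $s$ and
\begin{equation}\label{eq:beta}
\beta_i=\sum_{r\geq0}w^{r+1}\big((AD)^rA\big)_{ii},\qquad D=\diag(d_i),\qquad d_i=\sum_{m\geq1}k_{i,2m}\beta_i^{m-1}.
\end{equation}
\end{lemm}
\begin{proof}
The entries of $Y$ joining $\{0,\infty\}$ to $\{1,\dots,n\}$ contain only words of odd length, so $G$ is block diagonal. If $H$ denotes its block on $\{1,\dots,n\}$, then
$$V_iGU_i=\begin{bmatrix}0&(HA)_{ii}\\ w&0\end{bmatrix}.$$
Hence $\beta_i=w(HA)_{ii}$ and $\sum_mk_{i,m}(B_iG)^m=d_i(B_iG)^2$. Since
$$B_iGB_i=(HA)_{ii}\,e_0e_\infty^{\mathsf T}+w\,a_ie_i^{\mathsf T},$$
the middle block of \eqref{eq:dyson} reads $H=1+wADH$. This gives \eqref{eq:beta}.
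\end{proof}

From now on $\beta_i$ and $d_i$ refer to the array $K^{\mathrm{ev}}$ obtained from $K$ by setting the odd variables to zero. Put
$$\varphi(y)=\sum_{m\geq0}K_{2m+2}\,y^m,\qquad\psi(y)=\sum_{m\geq0}K_{2m+1}\,y^m,\qquad c_i=\psi(\beta_i).$$
Then $d_i=\varphi(\beta_i)$ and
\begin{equation}\label{eq:cong}
\sum_{m\geq1} K_m\lambda^{m-1}=\psi(\lambda^2)+\lambda\varphi(\lambda^2)\equiv c_i+d_i\lambda\pmod{\lambda^2-\beta_i}.
\end{equation}
For vectors $y,z$ let $[y,z]$ be the array with $k_{i,1}=y_i$, $k_{i,2}=z_i$ and all other entries zero. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:ev}
G(K^{\mathrm{ev}})=G([0,d]).
\end{equation}

\subsection{The coarsest stable partition}
Let $\pi_A$ be the partition in which $i\sim j$ if and only if $\beta_i=\beta_j$, and let $q$ be the number of its blocks. We write $\beta_C,c_C,d_C$ for the common values on a block $C$.

\begin{lemm}\label{lem:indep}
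Let $f$ be a power series in $s$ whose coefficients are complex polynomials in $2q$ variables $y_C,z_C$. If $f$ vanishes upon substituting $y_C=c_C$ and $z_C=d_C$, then $f=0$.
\end{lemm}
\begin{proof}
We first show that the Jacobian of $(c_C,d_C)$ with respect to $K_1,\dots,K_{2q}$ has nonzero determinant in the domain $\cR$. The $d_C$ do not involve the odd variables, so the matrix is block triangular. The block $\partial c_C/\partial K_{2m+1}=\beta_C^m$, $0\le m<q$, is a Vandermonde matrix with distinct nodes.

For the other block, \eqref{eq:ev} shows that $\beta_C=b_C(d)$ for certain series $b_C\in\C[z][[s]]$. Differentiating $d_C=\varphi(\beta_C)$ gives
$$\frac{\partial d_C}{\partial K_{2m+2}}-\varphi'(\beta_C)\sum_{C'}\frac{\partial b_C}{\partial z_{C'}}(d)\,\frac{\partial d_{C'}}{\partial K_{2m+2}}=\beta_C^m .$$
So a left multiple of this block is the same Vandermonde matrix, and its determinant is nonzero too.

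By the chain rule, the first partial derivatives of $f$ in $y,z$ vanish at $(c,d)$. By induction so do all higher ones. If $f\ne0$, some derivative turns its lowest nonzero coefficient into a nonzero constant. That derivative cannot vanish at $(c,d)$.
\end{proof}

\begin{lemm}\label{lem:coarsest}
The partition $\pi_A$ is stable, and every stable partition refines it.
\end{lemm}
\begin{proof}
Let $\pi$ be stable. Stability is a family of polynomial identities, so it also applies to diagonal matrices over commutative algebras. If the $\beta_i$ are constant on the blocks of $\pi$ modulo $s^l$, then so are the $d_i$. By \eqref{eq:beta} the $\beta_i$ are then constant on the blocks modulo $s^{l+1}$. By induction $\pi$ refines $\pi_A$.

Now let $i\sim j$ in $\pi_A$, and let $Z=\diag(z)$ have the indeterminate $z_C$ on each block $C$. By \eqref{eq:beta} and \eqref{eq:ev} the series
$$\sum_{r\geq0}w([0,z])^{r+1}\Big(\big((AZ)^rA\big)_{ii}-\big((AZ)^rA\big)_{jj}\Big)$$
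vanishes at $z=d$. By Lemma~\ref{lem:indep} it is zero. Since $w=s+O(s^2)$, every bracket vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quad}]
If \eqref{eq:rows} holds for some stable partition, then by Lemma~\ref{lem:coarsest} it holds for $\pi_A$. For $\pi_A$ it says that $(A+A^{\mathsf T})y=0$, or equivalently that
\begin{equation}\label{eq:inv}
T(x+y)=T(x),
\end{equation}
for all vectors $y$ which are constant on the blocks.

Assume \eqref{eq:inv}. Then $F$ is unchanged when such a vector $y$ is added to the first cumulants of the general array. Hence $w$ is unchanged, and by \eqref{eq:Delta} so is every $\chi_i$. Taking $y=c$ and using \eqref{eq:ev}, we get
$$\chi_i^{[c,d]}=\lambda^2-\beta_i,\qquad w([c,d])=w(K^{\mathrm{ev}}).$$
By \eqref{eq:cong}, Lemma~\ref{lem:local} applies with $k=[c,d]$ and $k'=K$. Thus $w(K)=w(K^{\mathrm{ev}})$, which is weak cancellation.

Conversely, assume weak cancellation. Then $\Delta$ does not involve the odd variables, and neither does $\prod_i\chi_i^K$. For odd $m$, extend the derivation $\partial/\partial K_m$ to an algebraic closure of the fraction field of $\cR$. In characteristic zero, a derivation which annihilates the coefficients of a monic polynomial annihilates its roots. It therefore annihilates the coefficients of every $\chi_i^K$. It follows that
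$$\chi_i^K=\chi_i^{K^{\mathrm{ev}}}=\lambda^2-\beta_i .$$
Now \eqref{eq:cong}, Lemma~\ref{lem:local} and \eqref{eq:ev} give
$$w([c,d])=w(K)=w(K^{\mathrm{ev}})=w([0,d]).$$
By Lemma~\ref{lem:indep}, $w([y,z])=w([0,z])$ for all $y,z$ which are constant on the blocks of $\pi_A$. With $z=(1,\dots,1)$ this says that the moments of $T(S+y)$ do not depend on $y$. Lemma~\ref{lem:transl} yields \eqref{eq:inv}.
\end{proof}

\section{Strong cancellation and powers of commutators}
Selfadjoint linear combinations of the commutators $[x_j,x_l]$ have strong cancellation by \cite[Theorem~4.4]{EL2}. The same is then true of multiples of their powers. For the converse part of Theorem~\ref{th:strong} we need only the partitions with two blocks.

\subsection{Tilings and markers}
Let $P$ be homogeneous. Write $P=cQ^k$, where $Q\in\Cx$ is homogeneous of the least possible degree $d$. We regard $Q=\sum Q_{i_1\dots i_d}\,x_{i_1}\cdots x_{i_d}$ as the multilinear form
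$$Q(v_1,\dots,v_d)=\sum Q_{i_1\dots i_d}\,v_1(i_1)\cdots v_d(i_d),\qquad v_j\in\C^n,$$
and factor it into irreducible commutative polynomials. Every factor is homogeneous in each vector $v_j$. It is therefore multilinear in a certain set of the vectors, whose indices we call its \emph{slots}. These sets partition $\{1,\dots,d\}$.

For $r\in\Z/d\Z$, place a copy of $Q$ on each interval $[r+jd+1,\,r+jd+d]$, $j\in\Z$. Let $\cT_r$ be the set of the irreducible factors of all these copies, taken up to scalars. Thus $\cT_{r+1}$ is $\cT_r$ shifted by one slot to the right.

\begin{lemm}\label{lem:marker}
There is a sequence of vectors indexed by an interval $[1,hd]$, called a \emph{marker}, with the following properties. All factors of $\cT_0$ with slots in this interval are nonzero on it. For every $r\neq0$, some factor of $\cT_r$ with slots in this interval vanishes on it.
\end{lemm}
\begin{proof}
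Let $0<r<d$ and suppose that $\cT_r\subseteq\cT_0$. The slots of either family partition $\Z$, so $\cT_r=\cT_0$. Then $\cT_0$ is invariant under the shift by $g=\gcd(r,d)$. Hence $Q$ is a multiple of a power of a form of degree $g$, contrary to the choice of $d$.

So there is $f\in\cT_r\setminus\cT_0$, and after a shift by a multiple of $d$ its slots lie in $[1,2d]$. The irreducible polynomial $f$ does not divide $Q(v_1,\dots,v_d)\,Q(v_{d+1},\dots,v_{2d})$. By the Nullstellensatz it has a zero at which this product is nonzero. Concatenate these sequences for $r=1,\dots,d-1$.
\end{proof}

Let $\ell$ be a large multiple of $k$. We consider two sequences of vectors of odd lengths,
$$v=(v_{-\ell d+1},\dots,v_{\ell d+1}),\qquad u=(u_{-\ell d+2},\dots,u_{\ell d}),$$
each of which begins and ends with a copy of the marker. For a sequence on $[-\ell d+1,\ell d]$ let $\Omega_0$ be the product of the values of $Q$ on its consecutive blocks of length $d$. Define $\Omega_1$ in the same way on $[-\ell d+2,\ell d+1]$. The irreducible factors of $\Omega_r$ belong to $\cT_r$.

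\begin{lemm}\label{lem:cut}
Let $a'\le a<b\le b'$ be positions between the markers, with $b'-a\le d$ and $b-a'\le d$. Suppose that
\begin{enumerate}[\upshape(a)]
\item $v$ annihilates a factor of $\cT_1$ with first slot $a$ and a factor of $\cT_0$ with last slot $b$;
\item $u$ annihilates a factor of $\cT_0$ with first slot $a'$ and a factor of $\cT_1$ with last slot $b'$;
\item $u_j=v_j$ for $a<j<b$.
\end{enumerate}
Put $p=(v_{\le a},u_{>a})$ and $q=(u_{\le a},v_{>a})$. If $P$ has strong cancellation, then $\Omega_0(p)\,\Omega_1(q)=0$.
\end{lemm}
\begin{proof}
The polynomial $Q^{4\ell}$ is a multiple of a power of $P$. In the expansion of $\tau(Q^{4\ell})$ consider the terms which are products of one cumulant of order $2\ell d+1$ and one of order $2\ell d-1$. Their sum vanishes identically. They come from the divisions of a cycle of length $4\ell d$ into two arcs of these lengths.

Substitute for the cumulant tensor of order $2\ell d+1$ the sum of all rotations of $\bigotimes_j v_j$, and for that of order $2\ell d-1$ the sum of all rotations of $\bigotimes_j u_j$. Both tensors are cyclically invariant, so this is allowed. After division by $4\ell$ the resulting sum is as follows. For all positions $j$ of $v$ and $j'$ of $u$ we form the cyclic sequence
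$$v_{\le j},\quad u_{>j'},\quad u_{\le j'},\quad v_{>j}.$$
We divide it into consecutive blocks of length $d$ in each of the $d$ possible ways, and multiply the values of $Q$ on the blocks.

The lengths of $v$ and $u$ are congruent to $1$ and $-1$ modulo $d$. So each division agrees on the four pieces with
$$\cT_r,\quad\cT_{r'},\quad\cT_{r'+1},\quad\cT_{r+1},\qquad\text{where } j-r\equiv j'-r'\pmod d .$$
Consider a nonzero term. If $j\geq b$, the initial marker of $v$ lies in $v_{\le j}$. If $j<b$, the final marker lies in $v_{>j}$. The first is aligned with $\cT_0$ and the second with $\cT_1$, so $r=0$ in both cases. By (a) we must then have $a\le j<b$. In the same way $r'=0$, and (b) gives $a'\le j'<b'$.

Thus $j\equiv j'\pmod d$ and $|j-j'|<d$, so that $j=j'$. The corresponding term is $\Omega_0(v_{\le j},u_{>j})\,\Omega_1(u_{\le j},v_{>j})$. By (c) it is the same for all $a\le j<b$. The whole sum is therefore $(b-a)\,\Omega_0(p)\,\Omega_1(q)$.
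\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{th:strong}]
Let $P=cQ^k$ have strong cancellation.

\emph{Step 1: every factor of $Q$ has one slot or two adjacent slots.}
Otherwise some $f\in\cT_0$ has first slot $e$ and last slot $b$ with $2\le b-e<d$. Let $f'\in\cT_1$ be its shift, and put $a'=e$, $a=e+1$, $b'=b+1$. We construct sequences satisfying (c) and
\begin{equation}\label{eq:four}
f(v)=f(u)=f'(v)=f'(u)=0,
\end{equation}
with $\Omega_0(p)\,\Omega_1(q)\neq0$. This contradicts Lemma~\ref{lem:cut}.

For generic values of its other arguments, $f$ is a bilinear form of rank at least two in its first and last slots. Indeed, otherwise it would factor over the field of rational functions in the other arguments, and it would be reducible by Gauss's lemma. The same holds for $f'$.

The four equations \eqref{eq:four} are linear in the vectors $\xi=v_e,\,u_e,\,v_{b+1},\,u_{b+1}$, respectively, and each involves only one of these four vectors. Each has the form $\mathfrak b(\xi,\eta)=0$, where $\mathfrak b$ generically has rank at least two and $\eta=v_b,\,u_b,\,v_a,\,u_a$, respectively. In every case one of $\xi,\eta$ occurs only in $p$ and the other only in $q$.

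The four vectors $\xi$ lie in four different factors of $\Omega_0(p)\,\Omega_1(q)$, and by the last observation the factor containing $\xi$ does not involve $\eta$. Choose all other vectors outside the markers generically, subject to (c). Then all factors containing no $\xi$ are nonzero. The factor containing $\xi$ is a nonzero linear form in $\xi$. It is not proportional to $\mathfrak b(\cdot,\eta)$, because the direction of the latter varies with $\eta$. So we can choose each $\xi$ to satisfy its equation without annihilating its factor. This proves the claim.

\emph{Step 2: $Q$ is a product of skew-symmetric quadratic forms.}
By Step~1, $Q$ is a product of linear and quadratic forms in $\Cx$. Strong cancellation and Lemma~\ref{lem:transl} show that $P(x+ty)=P(x)$ for all $y\in\R^n$. Since $\Cx$ has no zero divisors, degrees in $t$ add under multiplication. Hence every factor is translation invariant. This excludes linear factors and forces the quadratic ones to be skew-symmetric.

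\emph{Step 3: $d=2$.}
Suppose that $d\geq4$. The factors of $\cT_0$ have slots $\{2j-1,2j\}$ and those of $\cT_1$ have slots $\{2j,2j+1\}$. Outside the markers choose the vectors generically subject to
$$v_0=v_1=v_2=u_1,\qquad u_{-1}=u_0,\qquad u_2=u_3 .$$
By skew-symmetry, the hypotheses of Lemma~\ref{lem:cut} hold with $(a',a,b,b')=(-1,0,2,3)$. The central factors of $\Omega_0(p)$ are evaluated at $(v_{-1},v_0)$, $(u_1,u_2)$ and $(u_3,u_4)$. Those of $\Omega_1(q)$ are evaluated at $(u_{-2},u_{-1})$, $(u_0,v_1)$ and $(v_2,v_3)$. Each pair consists of two independently chosen generic vectors. So $\Omega_0(p)\,\Omega_1(q)\ne0$, a contradiction.

Thus $Q$ is a linear combination of commutators. From $P=P^*$ it follows that $Q^*$ is proportional to $Q$. After rescaling, $Q$ is selfadjoint and $c$ is real.
\end{proof}

\section{Concluding remarks}
By \eqref{eq:deriv}, the quantities $m\,\partial F/\partial K_m$ are the power sums of at most $\rho$ eigenvalues, and so they satisfy a linear recurrence in $m$. By the Skolem--Mahler--Lech theorem, the set of those $m$ for which $K_m$ occurs in no moment of $P$ is the union of a finite set and finitely many arithmetic progressions.

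\begin{problem}
Is the set of all odd integers the only infinite set which arises in this way?
\end{problem}

If an inhomogeneous polynomial has strong cancellation, then so do its homogeneous parts of highest and of lowest degree, and Theorem~\ref{th:strong} applies to them. Our argument does not control the intermediate terms.

\begin{problem}
Is every polynomial with strong cancellation a polynomial in a single sum of commutators?
\end{problem}

\end{document}
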